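\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

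\title[Catalan numbers of level $k$]{Polarization operators realize the
$q,t$-Catalan numbers of level $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $q,t$-Catalan number of level $k$ is the coefficient of $s_{1^n}$ in the
image under $\nabla$ of the $k$-Schur function indexed by $(1^n)$. When $k$
divides $n$, we show that it is the Hilbert series of the space generated from
the Vandermonde determinant by the polarization operators of order at least
$n/k$. This confirms a conjecture of Bergeron, Descouens and Zabrocki. More
generally, we find the Hilbert series for the operators of order at least $d$,
for every $d$. The proof combines Haiman's theorems on the Hilbert scheme with
the cohomology of certain varieties of Hessenberg type.
\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $n$. The $q,t$-Catalan number
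$C_n(q,t)=\langle\nabla e_n,e_n\rangle$ was introduced by Garsia and Haiman
\cite{GH}; here $\nabla$ is the Macdonald eigenoperator of \cite{BGHT}. Put
\[
 \Delta_n=\prod_{1\le i<j\le n}(x_j-x_i),\qquad
 E_j=\sum_{i=1}^n y_i\,\partial_{x_i}^{\,j}\quad(j\ge1).
\]
The \emph{polarization operators} $E_j$ commute with each other. Haiman
\cite{H02} proved that $\C[E_1,E_2,\ldots]\Delta_n$ is the whole space of
alternating diagonal harmonics, and that its Hilbert series is $C_n(q,t)$. In
all Hilbert series below, $q$ records the degree in the $y$ variables and $t$
the degree in the $x$ variables.

The $k$-Schur functions $s^{(k)}_\lambda(X;t)$ of Lapointe, Lascoux and Morse
\cite{LLM} provide a deformation of $e_n=s_{1^n}$. Bergeron, Descouens and
Zabrocki \cite{BDZ} used it to define the \emph{$q,t$-Catalan numbers of level
$k$},
\[
 C^{(k)}_n(q,t)=\bigl\langle\nabla s^{(k)}_{1^n}(X;1/t),\,e_n\bigr\rangle .
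\]
These polynomials are now well understood combinatorially. A Dyck path formula
was conjectured by Haglund, Morse and Zabrocki \cite{HMZ} and proved by Garsia,
Xin and Zabrocki \cite{GXZ}; it also follows from the compositional shuffle
theorem of Carlsson and Mellit \cite{CM}. See \cite{GKQZ,Qu} for recent work on
the related Schur positivity conjectures of \cite{BGHT}.

An algebraic meaning for $C_n^{(k)}(q,t)$ was proposed in \cite{BDZ} in terms
of a filtration of the alternating harmonics. For $1\le d\le n$, let
\[
 M_{n,d}=\C[E_d,E_{d+1},\ldots]\,\Delta_n .
\]
The purpose of this paper is to prove the conjecture made in the last section
of \cite{BDZ}. In our notation it reads as follows.

\begin{theorem}[conjectured in \cite{BDZ}]\label{thm:BDZ}
If $k$ divides $n$, then
\[
 \Hilb(M_{n,n/k};q,t)=C_n^{(k)}(q,t).
\]
In particular $\dim M_{n,n/k}=\Cat(k)^{n/k}$, where
$\Cat(k)=\frac1{k+1}\binom{2k}{k}$.
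\end{theorem}

\begin{remark}
The case $k=1$ is trivial, and the case $k=n$ is Haiman's theorem. We are not
aware of an earlier proof for intermediate values of $k$, apart from
computations for small $n$. The smallest such case is $n=4$, $k=2$. Here
$M_{4,2}$ has basis $\Delta_4,E_2\Delta_4,E_3\Delta_4,E_2^2\Delta_4$, and
$C_4^{(2)}=t^6+qt^4+qt^3+q^2t^2$.
\end{remark}

We shall in fact compute the Hilbert series of $M_{n,d}$ for every $d$, see
Theorem \ref{thm:main}. The main difficulty is to bound $\dim M_{n,d}$ from
below. For this we pass to a larger module $L$, which carries an action of an
Artinian Gorenstein ring. Using the Hilbert scheme, we identify the dual of
$M_{n,d}$ with the image of the socle generator $\sigma$ acting on $L$. The
rank of $\sigma$ can be bounded from below on an associated graded module,
where its image is the cohomology of explicit smooth projective varieties. A
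deformation of $L$ gives the matching upper bound.

Section \ref{sec:pre} collects the results that we need on Dyck paths and the
Hilbert scheme. In Section \ref{sec:red} we state Theorem \ref{thm:main} and
derive Theorem \ref{thm:BDZ} from it. Theorem \ref{thm:main} is proved in
Section \ref{sec:proof}. Section \ref{sec:end} discusses the scope of the
result.

\section{Dyck paths, alternants and the Hilbert scheme}\label{sec:pre}

\subsection{Dyck paths and Hall--Littlewood polynomials}

We encode a Dyck path by its area sequence $w=(w_1,\ldots,w_n)$, so that
$w_1=0$ and $0\le w_{a+1}\le w_a+1$. Set
\[
 \area(w)=\sum_a w_a,\qquad
 \dinv(w)=\#\{(b,a)\colon b<a,\ w_b-w_a\in\{0,1\}\}.
\]
A composition $\nu=(\nu_1,\ldots,\nu_d)$ of $n$ with positive parts cuts
$\{1,\ldots,n\}$ into $d$ consecutive blocks. We call the first position of a
block a \emph{start}. Let $D_\nu$ be the set of area sequences that vanish at
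all starts. Thus $|D_\nu|=\prod_i\Cat(\nu_i)$. For $w\in D_\nu$, put
\[
 \off(w)=\#\{(b,a)\colon b<a,\ a\text{ is a start},\ w_b>0\}.
\]

For a partition $\mu$ of $n$, let $Q'_\mu(X;t)$ be the modified
Hall--Littlewood polynomial, let $n(\mu)=\sum_i(i-1)\mu_i$, and define
\[
 C_\mu(q,t)=t^{-n(\mu)}\bigl\langle\nabla\,\omega Q'_\mu(X;t),\,e_n\bigr\rangle .
\]
In \cite{BDZ}, the function $s^{(k)}_{1^n}(X;t)$ is
$t^{n(\mu)}\omega Q'_\mu(X;1/t)$ for
$\mu=(k^{\lfloor n/k\rfloor},\,n\bmod k)$. For this $\mu$ we therefore have
\begin{equation}\label{eq:level}
 C_n^{(k)}(q,t)=C_\mu(q,t).
\end{equation}

\begin{theorem}[\cite{HMZ,GXZ}]\label{thm:GXZ}
If $\nu$ lists the $d$ parts of $\mu$ in weakly increasing order, then
\[
 C_\mu(q,t)=\sum_{w\in D_\nu}q^{\area(w)}t^{\dinv(w)-\off(w)}.
\]
\end{theorem}

In those papers $q$ and $t$ are interchanged, the factor $t^{-n(\mu)}$ is
absent, and the exponent is $\dinv+\sum_i(d-i)z_i$, where $z_i$ counts the
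zeros in the $i$-th block. The two forms agree because
$n(\mu)=\sum_i(d-i)\nu_i$ and $\off(w)=\sum_i(d-i)(\nu_i-z_i)$.

\subsection{Alternants}

Let $R=\C[x,y]$, $\fm=(x,y)$ and $R_r=\C[x_1,y_1,\ldots,x_r,y_r]$. We identify
$\Lambda^rR$ with the alternating part of $R_r$, by sending
$f_1\wedge\cdots\wedge f_r$ to $\det(f_j(x_i,y_i))$. For $f\in R$, write
$p(f)=\sum_if(x_i,y_i)$. These elements generate $R_r^{S_r}$, and they act as
derivations:
\[
 p(f)(f_1\wedge\cdots\wedge f_r)
 =\sum_j f_1\wedge\cdots\wedge ff_j\wedge\cdots\wedge f_r .
\]
For $h,f_0,\ldots,f_r\in R$, we have
\begin{equation}\label{eq:plucker}
 \sum_{c=0}^r(-1)^c\,p(hf_c)\,
 (f_0\wedge\cdots\wedge\widehat{f_c}\wedge\cdots\wedge f_r)=0 .
\end{equation}
To see this, expand the determinant of order $r+1$ in which the point
$(x_i,y_i)$ is repeated, multiply by $h(x_i,y_i)$, and sum over $i$.

Haiman \cite[Section 3]{H02} showed that $\Lambda^rR/p(\fm)\Lambda^rR$ has
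dimension $\Cat(r)$. Taking $h=f_0=1$ in \eqref{eq:plucker} gives
$\Lambda^r\fm\subseteq p(\fm)\Lambda^rR$. Since
$\Lambda^rR/\Lambda^r\fm\cong\Lambda^{r-1}\fm$, compatibly with $p(\fm)$, we
obtain
\begin{equation}\label{eq:cat}
 \dim\ \Lambda^{r-1}\fm\big/p(\fm)\Lambda^{r-1}\fm=\Cat(r).
\end{equation}

\subsection{The Hilbert scheme}

Let $\mathcal H$ be the Hilbert scheme of ideals $I\subseteq R$ of colength
$n$. It is smooth of dimension $2n$. Let $B$ be the tautological bundle, with
fibers $R/I$, and let $\cO(1)=\Lambda^nB$. The Procesi bundle $P$ is the direct
image of the structure sheaf of the isospectral Hilbert scheme. It is an
$S_n$-equivariant quotient algebra of $\cO_{\mathcal H}\otimes R_n$, in which
$p(f)=\tr_B(f)$ for $f\in R$.

\begin{theorem}[Haiman]\label{thm:haiman}\leavevmode
\begin{itemize}
\item[(i)] The sheaf $P$ is locally free, and $y_1,\ldots,y_n$ is a regular
sequence on it \textup{\cite[Section 3]{H01}}.
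\item[(ii)] For $l\ge0$ and $i>0$ we have
$H^i(\mathcal H,P\otimes B^{\otimes l})=0$. Moreover, the natural map
$R_n\otimes R^{\otimes l}\to H^0(\mathcal H,P\otimes B^{\otimes l})$ is
surjective \textup{\cite[Theorem 2.1]{H02}}.
\end{itemize}
\end{theorem}

For a partition $\lambda$ of $n$, let $\mathcal C_\lambda$ be the set of ideals
$I$ supported at the origin such that $y$ has Jordan type $\lambda$ on $R/I$.
These are the cells of Ellingsrud and Str\o mme \cite{ES}, and
\begin{equation}\label{eq:cells}
 \mathcal C_\lambda\text{ is irreducible of dimension }n-\ell(\lambda).
\end{equation}
Indeed, fix a nilpotent matrix $y$ of type $\lambda$. The nilpotent matrices
$x$ commuting with it form an irreducible subvariety of codimension
$\ell(\lambda)$ in its centralizer. One obtains $\mathcal C_\lambda$ by
adjoining a cyclic vector and dividing by the free action of the centralizer
group.

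\section{Proof of Theorem \ref{thm:BDZ}}\label{sec:red}

Call a composition \emph{balanced} if any two of its parts differ by at most
one. The following theorem requires no divisibility assumption.

\begin{theorem}\label{thm:main}
Let $1\le d\le n$, and let $\nu$ be a balanced composition of $n$ with $d$
parts. Then
\[
 \Hilb(M_{n,d};q,t)=\sum_{w\in D_\nu}q^{\area(w)}t^{\dinv(w)-\off(w)} .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:BDZ}]
By Theorems \ref{thm:main} and \ref{thm:GXZ}, the Hilbert series of $M_{n,d}$
is $C_\mu(q,t)$, where $\mu$ is the balanced partition of $n$ with $d$ parts.
For $d=n/k$ we have $\mu=(k^d)$, and \eqref{eq:level} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $d$ and $\nu$, and put $N=n-d$. The case $N=0$ is trivial, so assume $N>0$.
Define
\[
 \fa=(x^d,y)\subseteq R,\qquad L=\Lambda^N\fa\big/p(\fa)\Lambda^N\fa .
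\]
Let $\Sym=\C[x_1,\ldots,x_N]^{S_N}$ and $p_j=p(x^j)$. The ring
\[
 \Gamma=\Sym/(p_j\colon j\ge d)=\Sym/(p_d,\ldots,p_{n-1})
\]
acts on $L$. The two ideals agree by Newton's identities, and their only zero
is the origin. So $\Gamma$ is a graded Artinian complete intersection. Let
$\sigma$ span its socle.

For a second set of variables $a_d,\ldots,a_{n-1}$, write
$a(x)=\sum_ja_jx^j$. Given $f\in\Lambda^N\fa$, set
\[
 \widetilde\ev(f)=
 \frac{f(x_1,a(x_1),\ldots,x_N,a(x_N))}{(x_1\cdots x_N)^d\,\Delta_N}
 \in\Sym[a_d,\ldots,a_{n-1}],
\]
and let $\ev(f)$ be its value at $x_1=\cdots=x_N=0$. Note that $\widetilde\ev$
induces a $\Gamma$-linear map $L\to\Gamma[a_d,\ldots,a_{n-1}]$, under which
\begin{equation}\label{eq:sigmaev}
 \widetilde\ev(\sigma f)=\sigma\cdot\ev(f).
\end{equation}

\begin{lemma}\label{lem:dual}
We have $\Hilb(M_{n,d})=t^{\binom d2}\Hilb(L/\ker\ev)$.
\end{lemma}

\begin{proof}
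Since $E_j\Delta_n=0$ for $j\ge n$, the space $M_{n,d}$ is spanned by the
coefficients of $\exp(\sum_ja_jE_j)\Delta_n$. For the pairing
$(F,G)=F(\partial)G|_{0}$ on $R_n$, the adjoint of $\exp(\sum_ja_jE_j)$ is the
substitution $y_i\mapsto y_i+a(x_i)$. Hence the pairing of
$f_1\wedge\cdots\wedge f_n$ with $\exp(\sum_ja_jE_j)\Delta_n$ is, up to a fixed
nonzero constant, the determinant of the elements $f_i(x,a(x))$ of
$\C[x]/(x^n)$.

The ideal $\fa$ maps into the $N$-dimensional subspace $(x^d)/(x^n)$. So this
determinant vanishes on a wedge of monomials unless the wedge has the form
$1\wedge x\wedge\cdots\wedge x^{d-1}\wedge f$ with $f\in\Lambda^N\fa$. In that
case it equals $\ev(f)$.
\end{proof}

\subsection{A filtration and a deformation of $L$}

Let $\beta=(b_0,b_1,\ldots)$ range over sequences of nonnegative integers with
sum $N$. Then $\Lambda^N\fa=\bigoplus_\beta\Lambda_\beta$, where
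\[
 \Lambda_\beta=\Lambda^{b_0}(x^d\C[x])\otimes
 \bigotimes_{j\ge1}\Lambda^{b_j}(y^j\C[x]).
\]
We refer to $j$ as the \emph{level} of a factor. Split $x_1,\ldots,x_N$ into
sets $X_j$ of sizes $b_j$, and write $X_{\ge j}=X_j\cup X_{j+1}\cup\cdots$. Let
$\Sym_\beta$ be the ring of polynomials symmetric in each $X_j$. Put
\[
 n_{-1}=d,\qquad n_0=d+b_0,\qquad n_j=b_j\quad(j\ge1).
\]
Then $\Lambda_\beta$ is a free $\Sym_\beta$-module of rank one. Its generator
has
\begin{equation}\label{eq:degree}
 y\text{-degree }\sum_{j\ge0} jn_j\qquad\text{and}\qquad
 x\text{-degree }\sum_{j\ge0}\binom{n_j}2-\binom d2 .
\end{equation}
Define monic polynomials $g_j$ of degree $n_j$ by
\[
 g_{-1}(z)=z^d,\qquad g_0(z)=z^d\prod_{x\in X_0}(z-x),\qquad
 g_j(z)=\prod_{x\in X_j}(z-x)\quad(j\ge1),
\]
and set
\[
 \rho_{j,i}=\sum_{x\in X_{\ge j}}x^ig_{j-1}(x),\qquad
 T_\beta=\Sym_\beta/(\rho_{j,i}\colon i,j\ge0).
\]
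If $b_l=0$ and $X_{\ge l+1}\neq\emptyset$ for some $l\ge1$, then $\rho_{l+1,0}$
is a nonzero constant and $T_\beta=0$. We call the remaining $\beta$
\emph{admissible}.

\begin{lemma}\label{lem:ci}
For admissible $\beta$, the $N$ elements $\rho_{j,i}$ with $i<b_j$ form a
regular sequence generating the ideal of $T_\beta$. Moreover,
\begin{equation}\label{eq:count}
 \sum_\beta\dim T_\beta=\sum_{\kappa}\prod_{i=1}^d\Cat(\kappa_i),
\end{equation}
where $\kappa$ runs over all compositions of $n$ with $d$ positive parts.
\end{lemma}

\begin{proof}
Divide $z^i$ by $\prod_{x\in X_j}(z-x)$ with remainder. This expresses
$\rho_{j,i}$ through the $\rho_{j,i'}$ with $i'<b_j$ and the $\rho_{j+1,i'}$.
By descending induction on $j$, the $N$ listed elements generate the ideal.
Since $\rho_{0,i}=p_{d+i}$, their only common zero is the origin, so they form
a regular sequence. As $\deg\rho_{j,i}=n_{j-1}+i$, it follows that
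\[
 \dim T_\beta=\binom{n_0-1}{d-1}\prod_{j\ge1}\binom{n_{j-1}+n_j-1}{n_j}.
\]
The product over $j\ge1$ counts the area sequences having $n_j$ entries equal
to $j$ for all $j\ge0$, as one sees by inserting the entries level by level.
The first factor chooses $d-1$ of the zeros other than $w_1$ as starts. This
gives \eqref{eq:count}.
\end{proof}

Order the sequences $\beta$ lexicographically, and filter $L$ by the images of
$\bigoplus_{\gamma\le\beta}\Lambda_\gamma$. This filtration is $\Gamma$-stable
and is finite in each $y$-degree. Denote its graded pieces by $L_\beta$. It is
an analogue of the filtration of the diagonal coinvariants used by Carlsson and
Oblomkov \cite{CO}, who related the graded pieces to Hessenberg varieties. The
$\rho_{j,i}$ resemble the relations of \cite{AHHM} for regular nilpotent
Hessenberg varieties.

\begin{lemma}\label{lem:rel}
The surjection $\Sym_\beta\cong\Lambda_\beta\to L_\beta$ factors through
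$T_\beta$.
\end{lemma}

\begin{proof}
We have $\rho_{0,i}\in p(\fa)$. Since $g_0$ vanishes on $X_0$ and is divisible
by $z^d$, each $\rho_{1,i}$ is a $\Sym_\beta$-combination of the
$\rho_{0,i'}$. It remains to treat $\rho_{l+1,i}$ for $l\ge1$.

Let $r=|X_{\ge l}|$. Let $\omega$ be a wedge with $b_j$ factors of level $j$
for each $j<l$. For $f\in yR$ and $\xi\in\Lambda^r(y^lR)$, we have
\begin{equation}\label{eq:leibniz}
 \omega\wedge p(f)\xi=p(f)(\omega\wedge\xi)-(p(f)\omega)\wedge\xi .
\end{equation}
The first term on the right vanishes in $L$. In the second, a factor of level
less than $l$ has been raised, so it lies in
$\bigoplus_{\gamma<\beta}\Lambda_\gamma$.

Now apply \eqref{eq:plucker} with $h=x^i$ and $f_0,\ldots,f_{b_l}\in\C[x]$.
Choose the other $f_c$ so that $b_j$ of them lie in $y^{j-l}\C[x]$ for each
$j>l$. Multiply every wedge factor by $y^l$, and then wedge with $\omega$. The
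terms with $c>b_l$ have the form \eqref{eq:leibniz}. Therefore the sum of the
terms with $c\le b_l$, which lies in $\Lambda_\beta$, vanishes in $L_\beta$.

The determinant of $f_0,\ldots,f_{b_l}$ in the variables $z,X_l$ is the product
of $g_l(z)$, the Vandermonde determinant of $X_l$, and a symmetric polynomial
$\varphi(z,X_l)$. So the sum in question is, up to sign,
\[
 \sum_{x\in X_{\ge l+1}}x^i\,\varphi(x,X_l)\,g_l(x)
\]
times a wedge whose level $l$ part is the generator of
$\Lambda^{b_l}(y^l\C[x])$, and whose other parts are arbitrary. Here $\varphi$
can be any Schur polynomial. The products $z^i\varphi(z,X_l)$ span all
polynomials in $z,X_l$ that are symmetric in $X_l$. Hence
$\rho_{l+1,i}\Lambda_\beta$ vanishes in $L_\beta$.
\end{proof}

We next deform $L$. Let $S=\C[u_1,\ldots,u_d]$, $g=\prod_i(x-u_i)$ and
$\fA=(g,y)\subseteq S[x,y]$. Define
\[
 \widetilde L=\Lambda^N_S\fA\big/p(\fA)\Lambda^N_S\fA,\qquad
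 \widetilde\Gamma=(S\otimes\Sym)\big/\bigl(p(x^jg)\colon j\ge0\bigr).
\]
These specialize to $L$ and $\Gamma$ at $u=0$. The relations with $j<N$ suffice
to define $\widetilde\Gamma$. Thus $\widetilde\Gamma$ is a graded complete
intersection, free over $S$, and
$\operatorname{Hom}_S(\widetilde\Gamma,S)\cong\widetilde\Gamma$ as
$\widetilde\Gamma$-modules.

For $\kappa$ as in \eqref{eq:count}, let
$\chi_\kappa\colon\widetilde\Gamma\to S$ be evaluation at the multiset
containing $\kappa_i-1$ copies of $u_i$. Let
$\widetilde\sigma\in\widetilde\Gamma$ correspond to $\chi_\nu$ under the above
isomorphism. Then
\begin{equation}\label{eq:lift}
 \widetilde\sigma\cdot\ker\chi_\nu=0 .
\end{equation}
At $u=0$ the functional $\chi_\nu$ becomes the augmentation of $\Gamma$. So,
after scaling, $\widetilde\sigma$ specializes to $\sigma$.

\begin{proposition}\label{prop:deform}
For every $\beta$, the map $T_\beta\to L_\beta$ is an isomorphism. Moreover,
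$\dim\sigma L\le\prod_i\Cat(\nu_i)$.
\end{proposition}

\begin{proof}
Specialize the $u_i$ to distinct complex numbers. Then $\fA$ becomes
$\mathfrak b=\bigcap_i\fm_i$, where $\fm_i=(x-u_i,y)$. For $f\in\mathfrak b$,
Newton's identities give $f(x_1,y_1)^N\in p(\mathfrak b)R_N$. Consequently
$\mathfrak b^{e}\wedge\Lambda^{N-1}\mathfrak b\subseteq
p(\mathfrak b)\Lambda^N\mathfrak b$ for large $e$. To compute the fiber
$\widetilde L_u$, we may thus replace $\mathfrak b$ by
$\mathfrak b/\mathfrak b^e=\bigoplus_i\fm_i/\fm_i^e$. The same reduction
applies to each $\fm_i$, and we obtain
\[
 \widetilde L_u\cong\bigoplus_\kappa\bigotimes_{i=1}^d
 \Lambda^{\kappa_i-1}\fm_i\big/p(\fm_i)\Lambda^{\kappa_i-1}\fm_i .
\]
By \eqref{eq:cat}, \eqref{eq:count}, Lemma \ref{lem:rel} and the graded
Nakayama lemma,
\[
 \sum_\beta\dim T_\beta=\dim\widetilde L_u\le\dim L\le\sum_\beta\dim T_\beta .
\]
This proves the first assertion, and shows that $\widetilde L$ is free over
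$S$.

On the summand indexed by $\kappa$, the ring $\widetilde\Gamma$ acts through
the specialization of $\chi_\kappa$. These characters are distinct, so by
\eqref{eq:lift} the element $\widetilde\sigma$ kills all summands with
$\kappa\ne\nu$. Its generic rank on $\widetilde L$ is therefore at most
$\prod_i\Cat(\nu_i)$. The rank of a matrix cannot increase under
specialization, and the second assertion follows.
\end{proof}

\subsection{The kernel of $\sigma$}

The next proposition links $L$ with $M_{n,d}$. Its proof extends the trace
construction by which Haiman \cite{H98} resolved the structure sheaf of the
punctual Hilbert scheme.

\begin{proposition}\label{prop:kernel}
For $f\in L$, we have $\sigma f=0$ if and only if $\ev(f)=0$.
\end{proposition}

\begin{proof}
If $\sigma f=0$, then $\ev(f)=0$ by \eqref{eq:sigmaev}. For the converse, we
realize $L$ as a space of sections on a scheme without embedded points.

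\smallskip\noindent\emph{Step 1. A Cohen--Macaulay scheme $W$.}
Let $\mathcal Q$ be the direct summand of $P/(y_1,\ldots,y_d)P$ that is
alternating in the first $d$ points and symmetric in the last $N$ points. By
Theorem \ref{thm:haiman}(i), it is a Cohen--Macaulay sheaf of pure dimension
$2n-d$. Let $S_0=\C[x_1,\ldots,x_d]^{S_d}$, embedded in $S$ by $x_i\mapsto u_i$.

The sheaf $\mathcal Q$ is generated by $\Delta_d\,S_0\otimes R_N^{S_N}$, where
$R_N$ involves the last $N$ points. For $h\in R$, the sum of the values of $h$
at those points acts as $\tr_B(h)-\sum_{i\le d}h(x_i,0)$. So $\Delta_d$ alone
generates $\mathcal Q$ over $\cO_{\mathcal H}\otimes S_0$. It follows that
$S\otimes_{S_0}\mathcal Q$ is the structure sheaf of a closed subscheme
$W\subseteq\mathcal H\times\Spec S$, which is Cohen--Macaulay of pure dimension
$2n-d$. It contains every $(I,u)$ for which $I$ is the ideal of $n$ distinct
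points, $d$ of which are $(u_1,0),\ldots,(u_d,0)$.

Let $h$ be a local section of the universal ideal in $\cO_{\mathcal H}[x,y]$.
Then $h(x_i,0)=0$ in $P/(y_1,\ldots,y_d)P$ for $i\le d$. By Cramer's rule, the
coefficients of the remainder of $h(x,0)$ modulo $g$ annihilate $\Delta_d$, so
they vanish on $W$. Hence there is a surjection $B|_W\to\cO_W[x]/(g)$. Its
kernel $K$ is the image of $\fA\otimes_S\cO_W$, and
\[
 B|_W=K\oplus\cO_W^{\,d},\qquad \cO_W(1)=\Lambda^NK .
\]

\smallskip\noindent\emph{Step 2. Sections on $W$.}
Apply Theorem \ref{thm:haiman}(ii) to the Koszul complex of $y_1,\ldots,y_d$ on
$P$, and take isotypic components. We find that $B^{\otimes l}|_W$ has no
higher cohomology, and that its sections are generated by $R^{\otimes l}$ over
the ring generated by $S$ and the traces $\tr_K(h)$, $h\in R$. Corresponding
statements hold for the direct summands $\cO_W(1)$ and $K(1)$.

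Multiplication by $\tr_K(h)$ on $\Lambda^NK$ is the derivation $p(h)$. Thus the
maps
\[
 \Lambda^N_S\fA\to H^0(W,\cO(1)),\qquad
 \fA\otimes_S\Lambda^N_S\fA\to H^0(W,K(1))
\]
are surjective. The first is also injective, as one sees by evaluating at the
configurations of distinct points mentioned in Step 1.

\smallskip\noindent\emph{Step 3. A scheme $Z$ with $H^0(Z,\cO(1))=L$.}
Let $\widetilde Z\subseteq W$ be the zero scheme of $\tr_B\colon K\to\cO_W$,
and let $Z$ be its fiber over $u=0$. For $h\in\fA$ we have
$\tr_B(h)=\tr_K(h)$. In particular, $\widetilde\Gamma$ acts on
$\cO_{\widetilde Z}$, through the characteristic polynomial of $x$ on $K$.

If $(I,u)\in\widetilde Z$, then $I$ is supported on the points $(u_i,0)$.
Otherwise some element of $(g,y)$ would be nonzero at exactly one point of the
support, and would have nonzero trace. So every point of $Z$ lies in a cell
$\mathcal C_\lambda$ with $\ell(\lambda)=\dim R/(I+yR)\ge d$. By
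\eqref{eq:cells}, $\dim Z\le N=\dim W-n$.

Therefore the $n$ local equations of $Z$ in $W$ form a regular sequence. It
follows that $Z$ is Cohen--Macaulay of pure dimension $N$, and that
$\widetilde Z$ is flat over $S$ at the points of $Z$. The Koszul resolution of
$\cO_Z(1)$ has terms $\Lambda^jB\otimes\Lambda^nB|_W$, which have no higher
cohomology. Hence Step 2 gives
\[
 H^0(Z,\cO(1))=\widetilde L/(u_1,\ldots,u_d)\widetilde L=L .
\]

\smallskip\noindent\emph{Step 4. The support of $\sigma\cO_Z$.}
Consider the closed set
\[
 \Omega=\{I\in\mathcal H\colon
 \dim R/(I+y^jR)\ge\min(jd,n)\text{ for all }j\ge1\}.
\]
Suppose that $\widetilde\sigma$ is nonzero in the local ring of $\widetilde Z$
at a point $z\in Z$. This ring is torsion-free over $S$. So $z$ is in the
closure of the set of points $(I,u)$ of the support of
$\widetilde\sigma\cO_{\widetilde Z}$ at which the $u_i$ are distinct. By
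\eqref{eq:lift}, such an $I$ has multiplicity $\nu_i$ at $(u_i,0)$. Since $\nu$
is balanced,
\[
 \dim R/(I+y^jR)\ge\sum_i\min(j,\nu_i)=\min(jd,n).
\]
Thus $\sigma\cO_Z$ is supported in $Z\cap\Omega$.

Let $\mu$ be the decreasing rearrangement of $\nu$. Every cell other than
$\mathcal C_\mu$ that meets $\Omega$ has $\ell(\lambda)>d$, and so has
dimension less than $N$. On the other hand, the ideals $(x^n,y-a(x))$ form an
$N$-dimensional affine space $U\subseteq\Omega$. By \eqref{eq:cells}, $U$ and
$\mathcal C_\mu$ have the same closure. Since $Z$ is Cohen--Macaulay of pure
dimension $N$, the only possible associated point of $\sigma\cO_Z$ is the
generic point of $U$.

\smallskip\noindent\emph{Step 5. Conclusion.}
Let $\mathcal H^\circ\supseteq U$ be the open set on which
$1,x,\ldots,x^{n-1}$ is a basis of $B$. There the universal ideal is
$(F(x),y-A(x))$, with $F$ monic of degree $n$ and $\deg A<n$. On
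$Z\cap\mathcal H^\circ$, both $F$ and $A$ are divisible by $x^d$. This exhibits
$Z\cap\mathcal H^\circ$ as a closed subscheme of
$\Spec\Gamma[a_d,\ldots,a_{n-1}]$. In the trivialization
$x^d\wedge\cdots\wedge x^{n-1}$ of $\Lambda^NK$, a section $f\in L$ restricts
to $\widetilde\ev(f)$.

Now assume $\ev(f)=0$. By \eqref{eq:sigmaev}, the section $\sigma f$ vanishes
on $Z\cap\mathcal H^\circ$. By Step 4 it vanishes on $Z$, and by Step 3 it is
zero in $L$.
\end{proof}

\subsection{The action of $\sigma$ on $T_\beta$}

Fix an admissible $\beta$. Let $\Fl_\beta$ be the variety of flags
$0=F_{-1}\subseteq F_0\subseteq F_1\subseteq\cdots$ in $V=\C^N$ with
$\dim F_j/F_{j-1}=b_j$. Regarding $X_j$ as the Chern roots of $F_j/F_{j-1}$, we
have $H^*(\Fl_\beta)=\Sym_\beta/(p_1,\ldots,p_N)$. Cohomology is taken with
complex coefficients, and its degrees are halved. Put
\[
 e_\beta=\prod_{j\ge2}\ \prod_{x\in X_j}g_0(x)g_1(x)\cdots g_{j-2}(x).
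\]

\begin{lemma}\label{lem:link}
There is a graded isomorphism
$T_\beta/\Ann(\sigma)\cong H^*(\Fl_\beta)/\Ann(e_\beta)$.
\end{lemma}

\begin{proof}
We use a standard fact on complete intersections
\cite[Section 2.3]{BH}. If $\mathbf f$ and $\mathbf f'=A\mathbf f$ are
homogeneous regular sequences of the same length, then
$(\mathbf f'):\det A=(\mathbf f)$. Take for $\mathbf f$ the sequence in Lemma
\ref{lem:ci}, and take $\mathbf f'=(p_d,\ldots,p_{n-1})$.

The polynomials $z^{d+i}$ for $i<b_0$, together with $z^ig_0\cdots g_{j-1}$ for
$j\ge1$ and $i<b_j$, are monic multiples of $z^d$ of degrees $d,\ldots,n-1$.
After a unitriangular change of $\mathbf f'$, we may thus assume that it
consists of the $\rho_{0,i}$ with $i<b_0$ and the elements
\[
 \sum_{x\in X_{\ge j}}x^i\,h_j(x)\,g_{j-1}(x)\qquad(j\ge1,\ i<b_j),
\]
where $h_j=g_0\cdots g_{j-2}$ and $h_1=1$. Divide $z^ih_j$ by $g_j$ with
remainder. As in Lemma \ref{lem:ci}, the quotient contributes only elements
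$\rho_{j',i'}$ with $j'>j$. So $A$ can be chosen block triangular, with $j$-th
diagonal block the matrix of multiplication by $h_j$ on $\Sym_\beta[z]/(g_j)$
for $j\ge1$, and the identity for $j=0$. Hence $\det A=e_\beta$.

For $f\in\Sym_\beta$, we conclude that $\sigma f=0$ in $T_\beta$ if and only if
$\sigma e_\beta f=0$ in $\Sym_\beta\otimes_{\Sym}\Gamma$. The latter is a free
$\Gamma$-module, and $\sigma$ spans the socle of $\Gamma$. So the condition is
equivalent to $e_\beta f=0$ in $\Sym_\beta\otimes_{\Sym}\C=H^*(\Fl_\beta)$.
\end{proof}

Let $D_{\nu,\beta}$ consist of those $w\in D_\nu$ having $n_j$ entries equal to
$j$ for every $j\ge0$. The fixed point computation below follows the method of
\cite{DPS} for ordinary Hessenberg varieties.

\begin{proposition}\label{prop:hess}
The Hilbert series of $H^*(\Fl_\beta)/\Ann(e_\beta)$ is
\[
 \sum_{w\in D_{\nu,\beta}}t^{\,\#\{(b,a)\colon b<a,\ w_b=w_a+1\}-\off(w)} .
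\]
\end{proposition}

\begin{proof}
For $(s,v)\in\mathbb A:=\End(V)\oplus V^d$, consider the conditions
\begin{equation}\label{eq:hess}
 v_1,\ldots,v_d\in F_1,\qquad sF_j\subseteq F_{j+1}\quad(j\ge0).
\end{equation}
They define a subbundle $\mathcal E$ of the trivial bundle
$\Fl_\beta\times\mathbb A$. The quotient bundle $\mathcal V$ has top Chern
class $e_\beta$. The fiber $Y(s,v)$ of $\mathcal E\to\mathbb A$ is the zero
scheme of a section of $\mathcal V$.

Choose a basis $\varepsilon_a$ of $V$ indexed by the positions
$a\in\{1,\ldots,n\}$ that are not starts. Put $\varepsilon_a=0$ if $a$ is a
start or $a=n+1$. Define $s^0\varepsilon_a=\varepsilon_{a+1}$ on the basis, and
let $v^0_i=\varepsilon_{a+1}$ where $a$ is the $i$-th start. Write
$Y=Y(s^0,v^0)$.

The isomorphism type of $Y(s,v)$ is unchanged by the actions of $GL(V)$ and
$GL_d$, and by adding to $s$ a map with image in the span of the $v_i$.
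Brunovsk\'y's normal form \cite{Br,Ka}, valid over any field, classifies up to
these operations the pairs for which the vectors $s^rv_i$ span $V$. A complete
set of invariants is given by the dimensions of the spans of
$\{s^rv_i\colon r<j\}$ for $j\ge1$. Since $\nu$ is balanced, for $(s^0,v^0)$
these dimensions take their largest possible values $\min(jd,N)$. They
therefore take the same values at the generic point of $\mathbb A$. Applying
the normal form over the function field of $\mathbb A$, we obtain a dense open
set $\mathbb A^\circ$ whose preimage in $\mathcal E$ is isomorphic over
$\mathbb A^\circ$ to $Y\times\mathbb A^\circ$. On each fiber the isomorphism
is given by an element of $GL(V)$.

Since $\mathcal E$ is smooth and irreducible, $Y$ is either empty or smooth of
codimension $\operatorname{rank}\mathcal V$. In both cases its class is
$e_\beta$. Moreover, the restriction maps of Chow rings
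\[
 A^*(\Fl_\beta)=A^*(\mathcal E)\longrightarrow A^*(Y\times\mathbb A^\circ)
 \longrightarrow A^*(Y)
\]
are surjective.

Let $\C^*$ act on $\varepsilon_a$ with weight $a$. This action preserves $Y$,
and its fixed points are coordinate flags. By the Bia\l ynicki-Birula
decomposition \cite{BB}, $Y$ has an affine paving. Hence
$\iota^*\colon H^*(\Fl_\beta)\to H^*(Y)$ is surjective, where $\iota$ is the
inclusion. By Poincar\'e duality $\iota_*$ is injective. As
$\iota_*\iota^*f=e_\beta f$, we get
\[
 H^*(\Fl_\beta)/\Ann(e_\beta)\cong H^*(Y).
\]

Encode a coordinate flag by setting $w_a=j$ if
$\varepsilon_a\in F_j\setminus F_{j-1}$, and $w_a=0$ at the starts. Then
\eqref{eq:hess} says that $w_{a+1}\le w_a+1$ for all $a$. So the fixed points
of $Y$ are indexed by $D_{\nu,\beta}$.

At the fixed point $w$, the tangent space of $\Fl_\beta$ has a weight $b-a$ for
each pair with $w_b>w_a$ in which $a$ is not a start. Linearize $\mathcal V$ so
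that the section $(s^0,v^0)$ is invariant. Its fiber then has a weight $b-a-1$
for each pair with $w_b\ge w_a+2$; the pairs in which $a$ is a start come from
$V^d$. Thus the number of negative weights on the tangent space of $Y$ is
\[
 \bigl(\#\{b<a\colon w_b>w_a\}-\off(w)\bigr)-\#\{b<a\colon w_b\ge w_a+2\}.
\]
This is the exponent in the statement, and the paving gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:dual} and Proposition \ref{prop:kernel},
\[
 \Hilb(M_{n,d})=t^{\binom d2}\Hilb(L/\ker\sigma).
\]
In each bidegree, the rank of $\sigma$ on $L$ is at least the sum of its ranks
on the graded pieces. These pieces are the $T_\beta$ by Proposition
\ref{prop:deform}, with the degree shifts \eqref{eq:degree}. Using Lemma
\ref{lem:link} and Proposition \ref{prop:hess}, we obtain the coefficientwise
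inequality
\begin{align*}
 \Hilb(M_{n,d})
 &\ge\sum_{\beta\text{ admissible}}
 q^{\sum_{j\ge0} jn_j}\,t^{\sum_{j\ge0}\binom{n_j}2}\,
 \Hilb\bigl(T_\beta/\Ann(\sigma)\bigr)\\
 &=\sum_{w\in D_\nu}q^{\area(w)}t^{\dinv(w)-\off(w)} .
\end{align*}
Here we used that $\sum_{j\ge0}\binom{n_j}2$ counts the pairs $b<a$ with
$w_b=w_a$.

At $q=t=1$ the last sum equals $\prod_i\Cat(\nu_i)$. On the other hand,
Proposition \ref{prop:deform} gives
$\dim M_{n,d}=\dim\sigma L\le\prod_i\Cat(\nu_i)$. So the inequality is an
equality.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The partition $(k^{\lfloor n/k\rfloor},\,n\bmod k)$ is also balanced when $k$
divides $n+1$. In that case Theorem \ref{thm:main} shows that $C_n^{(k)}(q,t)$
is the Hilbert series of $M_{n,\lceil n/k\rceil}$. Some restriction on $k$ is
necessary. For example, the spaces $M_{6,1},\ldots,M_{6,6}$ have dimensions
\[
 132,\quad 25,\quad 8,\quad 4,\quad 2,\quad 1,
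\]
whereas $C_6^{(4)}(1,1)=28$.

We have treated only alternants. Let $\mu$ be the balanced partition of $n$
with $d$ parts. It is natural to ask whether the $S_n$-module obtained by
closing $M_{n,d}$ under $\partial_{x_1},\ldots,\partial_{x_n}$ has Frobenius
series $t^{-n(\mu)}\nabla\omega Q'_\mu(X;t)$. This holds for $d=1$ by
\cite{H02}, and it is classical for $d=n$. We do not prove it for other values
of $d$.

\end{document}
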